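# A short proof of the one force, one solution principle for Burgers equation with stochastic forcing

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We consider entropy solutions of the inviscid Burgers equation

$$(1.1)\qquad \frac{\partial u}{\partial t}+\frac{\partial}{\partial x}\Big(\frac{u^2}{2}\Big)=\sum_{k\ge1}F_k'(x)\dot B_k(t)$$

on the circle $\mathbb S^1=\mathbb R/\mathbb Z$. The $B_k$ are independent two-sided standard Wiener processes on the canonical space $(\Omega,\mathcal F,P)$. The $F_k$ have mean zero and satisfy, for some $r\ge3$,

$$(1.2)\qquad \|F_k'\|_{C^r}\le C/k^2 .$$

E, Khanin, Mazel and Sinai [EKMS] proved that, once the conserved mean $c=\int_0^1u\,dx$ is fixed, (1.1) has a unique invariant measure. The reason is that almost every force admits just one solution defined for all time. We give a short proof of their theorem, under the same hypotheses and for every $c$.

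Put $G(x,t)=\sum_kF_k(x)B_k(t)$ and $g=\partial_xG$. By (1.2), the series converges almost surely in $C^4(\mathbb S^1)$, locally uniformly in $t$. The action of an $H^1$ curve $\xi:[s,t]\to\mathbb S^1$ is

$$(1.3)\qquad \mathcal A_{s,t}(\xi)=\int_s^t\Big\{\tfrac12(\dot\xi-c)^2-g(\xi,\tau)\dot\xi\Big\}d\tau+G(\xi(t),t)-G(\xi(s),s).$$

Let $A_{s,t}(y,x)$ be its infimum over curves from $y$ to $x$, and for continuous $\varphi$ set

$$(1.4)\qquad T_{s,t}\varphi(x)=\inf_y\{\varphi(y)+A_{s,t}(y,x)\}.$$

The entropy solution with bounded datum $c+\varphi'$ at time $s$ is given by the classical formula [Li]

$$(1.5)\qquad u(\cdot,t)=c+\partial_xT_{s,t}\varphi ,$$

where we always take the right derivative. Appendix A contains a proof for completeness.

*Definition* 1.1. A curve on $[s,t]$ is a *minimizer* if it attains $A_{s,t}(\xi(s),\xi(t))$. It is a *$\varphi$-minimizer* if $\varphi(\xi(s))+\mathcal A_{s,t}(\xi)=T_{s,t}\varphi(\xi(t))$. A curve on $(-\infty,t]$, respectively on $\mathbb R$, is a *one-sided*, respectively *two-sided*, *minimizer* if it is a minimizer on every compact subinterval.

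We write $\theta^t$ for the time shift on $\Omega$, and $\mathcal F^t$ for the completed $\sigma$-algebra generated by the force up to time $t$. Let $D_c$ be the Skorohod space of right-continuous functions on $\mathbb S^1$ with left limits and mean $c$. Let $S^t_\omega:D_c\to D_c$ be the solution map from time $0$ to time $t$.

THEOREM 1.1. *There is a shift-invariant set $\Omega_0$ of full measure such that the following holds for $\omega\in\Omega_0$ and all $c$.*

(a) *Equation (1.1) has exactly one entropy solution $u^\omega$ of mean $c$ defined for all $t\in\mathbb R$. The function $u^\omega(\cdot,t)\in D_c$ is $\mathcal F^t$-measurable, and $u^{\theta^\tau\omega}(\cdot,t)=u^\omega(\cdot,t+\tau)$.*

(b) *As $s\to-\infty$, the solution with a bounded datum of mean $c$ at time $s$ converges at time $t$ to $u^\omega(\cdot,t)$. The convergence holds in $L^1$ and at every point of continuity of $u^\omega(\cdot,t)$, uniformly in the datum.*

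(c) *Every $(x,t)$ is the endpoint of a one-sided minimizer $\xi$. If $u^\omega(\cdot,t)$ is continuous at $x$, hence for all but countably many $x$, then $\xi$ is unique and $\dot\xi(t)=u^\omega(x,t)$.*

THEOREM 1.2. *Let $\Phi(\omega)=u^\omega(\cdot,0)$. The measure $\mu=\delta_{\Phi(\omega)}(du)P(d\omega)$ is the only measure on $\Omega\times D_c$ that projects to $P$ and is invariant under the maps $(\omega,u)\mapsto(\theta^t\omega,S^t_\omega u)$. The law $\kappa$ of $\Phi$ is the only invariant probability measure of the Markov process on $D_c$ defined by (1.1).*

These two statements contain Theorems 1.1–1.3 of [EKMS]. They are proved in Sections 2–4.

The proof rests on one inequality, Lemma 2.1, obtained by completing the square in (1.3). It says that on suitable time intervals $A_{s,t}(y,x)$ is almost independent of $x$. Across such an interval, $T_{s,t}$ turns every function into an almost constant one. Hence the sets of states reachable from the remote past are nested, with diameters tending to zero, and their common point is the global solution.

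The use of weakly forced intervals goes back to [EKMS], where it is combined with velocity bounds, compactness and a non-intersection theorem for minimizers. Closest to our argument are the works of Iturriaga and Khanin [IK] and of Dirr and Souganidis [DS]. They combine such intervals with the fact that the evolution of potentials is non-expanding modulo constants. We take that strategy from them, and from [IK] the order of the argument: first the solution, then the minimizers. Other proofs use $L^1$-contraction, together with viscous estimates [Bo], [BKu] or averaging lemmas [DV].

These arguments pass through a priori estimates on solutions or on minimizers. Our convergence estimate needs none, because the lower bound in Lemma 2.1 holds for every curve and the upper bound uses a straight line. It involves no compactness, moment bounds or viscous approximation. Standard facts about minimizers on a fixed interval (Lemma 2.2) serve only to give regularity and to express the result in terms of $u$ and $\xi$.

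Lemma 2.1 allows the total impulse of the force to be large. For this reason it also gives a short proof of the remaining theorem in the introduction of [EKMS], their Theorem 1.4. This requires the nondegeneracy condition (N) of Section 5, which follows from their condition (A1).

THEOREM 1.3. *Assume* (N) *and fix $c$. With probability 1 there is a unique two-sided minimizer. It is a hyperbolic trajectory of the characteristic flow, and the graph of $\Phi(\omega)$ lies in its unstable manifold.*

Boritchev and Khanin [BK] simplified the original proof of the exponential contraction of minimizers, and referred to [EKMS] for the passage to hyperbolicity. For kicked forces in higher dimensions, see [KZ] and [IKZ]. In Section 5 we borrow from [BK] the idea of a weak force followed by an impulse with suitably placed extrema; with Lemma 2.1 a single impulse suffices. In Section 6 a counting argument and Ruelle's stable manifold theorem yield hyperbolicity. We do not treat the structure of shocks or the zero viscosity limit.

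## 2. The variational principle

In this section $G$ is any continuous map from $\mathbb R$ to $C^3(\mathbb S^1)$. The action is additive in time, and it does not change when a function of $x$ alone is added to $G$. Additivity gives $T_{s,t}=T_{\tau,t}T_{s,\tau}$ for $s\le\tau\le t$, where $T_{t,t}$ is the identity.

The operator $T_{s,t}$ preserves order and commutes with the addition of constants. Therefore, in the seminorm $\|\varphi\|_*=\min_{m\in\mathbb R}\|\varphi-m\|_\infty$,

$$(2.1)\qquad \|T_{s,t}\varphi-T_{s,t}\psi\|_*\le\|\varphi-\psi\|_* .$$

*Definition* 2.1. An interval $[s,t]$ of integer length $n\ge1$ is *quiet* if
$$J=\int_s^t\|g(\cdot,t)-g(\cdot,\tau)\|_\infty^2\,d\tau<n^{-3}.$$

LEMMA 2.1. *If $[s,t]$ is a quiet interval of length $n$, then for all $x,y$,*

$$(2.2)\qquad \big|A_{s,t}(y,x)-\big(G(y,t)-G(y,s)\big)\big|\le\varepsilon_n:=\frac{1+|c|}{n}.$$

*In particular, $\|T_{s,t}\varphi\|_*\le\varepsilon_n$ for every $\varphi$.*

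*Proof.* We may assume that $G(\cdot,t)=0$. For a curve from $y$ to $x$, put $v=\dot\xi-c$. Then
$$\mathcal A_{s,t}(\xi)+G(y,s)=\int_s^t\big(\tfrac12v^2-gv\big)d\tau-c\int_s^tg\,d\tau .$$
The last term is at most $|c|\sqrt{nJ}\le|c|/n$ in absolute value. Moreover,
$$-\tfrac12g^2\le\tfrac12v^2-gv\le v^2+\tfrac12g^2 .$$
So the first integral is at least $-J/2$ for every curve. It is at most $1/(4n)+J/2$ when $v$ is a constant with $|v|\le1/(2n)$, and on the circle some such curve joins $y$ to $x$. This proves (2.2).

Thus $T_{s,t}\varphi(x)$ is within $\varepsilon_n$ of $\min_y\{\varphi(y)+G(y,t)-G(y,s)\}$, which does not depend on $x$. □

The next lemma is standard calculus of variations.

LEMMA 2.2. (a) *The infimum $A_{s,t}(y,x)$ is attained. Every minimizer is $C^1$ and, with $p=\dot\xi-g(\xi,\tau)$, solves the equations of characteristics*

$$(2.3)\qquad \dot\xi=p+g(\xi,\tau),\qquad \dot p=-g_x(\xi,\tau)\big(p+g(\xi,\tau)\big).$$

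(b) *Let $N=\max_{s\le\tau\le t}\|G(\cdot,\tau)-G(\cdot,s)\|_{C^3}$. There is $K=C(c,t-s)(1+N)^2$ such that, for every minimizer $\xi$ from $y$ to $x$ and all $|a|\le1$,*

$$(2.4)\qquad A_{s,t}(y,x+a)\le A_{s,t}(y,x)+(\dot\xi(t)-c)a+Ka^2,$$

$$(2.5)\qquad A_{s,t}(y+a,x)\le A_{s,t}(y,x)-(\dot\xi(s)-c)a+Ka^2 .$$

*Proof.* Assume $G(\cdot,s)=0$. We have $\frac12v^2-gv\ge\frac14v^2-N^2$. So every curve whose action is at most that of a line with $|v|\le1/(2(t-s))$ and the same endpoints satisfies $\int v^2\le C(1+N)^2$. A minimizing sequence therefore has a subsequence converging uniformly and weakly in $H^1$. The kinetic term is lower semicontinuous along it and the other terms converge, so a minimizer exists. The du Bois-Reymond lemma gives $p=\mathrm{const}-\int g_x\dot\xi\,d\tau$. Hence $p$ and $\dot\xi$ are continuous, and (2.3) holds.

Let $\chi$ be linear on $[s,t]$ with end values $0,1$ or $1,0$. By (2.3), the derivative of $\mathcal A_{s,t}(\xi+a\chi)$ at $a=0$ is $[(\dot\xi-c)\chi]_s^t$. The second derivative is
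$$\int_s^t\big\{\dot\chi^2-g_{xx}\chi^2(\dot\xi+a\dot\chi)-2g_x\chi\dot\chi\big\}d\tau+[g_x\chi^2]_s^t ,$$
with the derivatives of $g$ evaluated along $\xi+a\chi$. For $|a|\le1$ this is at most $(t-s)^{-1}+N(\int|\dot\xi|+3)\le C(1+N)^2$. Taylor's formula gives (b). □

The right side of (2.3) is locally Lipschitz in $(\xi,p)$ and grows linearly in $p$. So a characteristic exists for all time, and is determined by its position and velocity at any one time. Taking $a=\pm1$ in (2.4) and (2.5) gives $|\dot\xi-c|\le K$ at both ends of a minimizer. Hence $A_{s,t}$ is Lipschitz, $T_{s,t}$ acts on $C(\mathbb S^1)$, and every point is the end of a $\varphi$-minimizer.

If $\psi=T_{s,t}\varphi$ and $\xi$ is a $\varphi$-minimizer ending at $x$, then (2.4) gives

$$(2.6)\qquad \psi(x+a)\le\psi(x)+(\dot\xi(t)-c)a+Ka^2,\qquad |a|\le1 .$$

Thus $\psi(x)-Kx^2$ is concave. Consequently $u=c+\psi'$ belongs to $D_c$, has at most countably many jumps, and satisfies

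$$(2.7)\qquad |u-c|\le K,\qquad u(x+)\le\dot\xi(t)\le u(x-).$$

## 3. The global solution and one-sided minimizers

LEMMA 3.1. *Let $V$ be a finite linear combination of the $F_k$, let $b$ be continuous on $[0,n]$ with $b(0)=0$, and let $\delta>0$. With positive probability, $\|G(\cdot,\tau)-b(\tau)V\|_{C^1}<\delta$ for all $\tau\in[0,n]$.*

*Proof.* By (1.2), the norm of $\sum_{k>m}F_kB_k$ in $C([0,n];C^1)$ has expectation $O(1/m)$. For large $m$ it is therefore less than $\delta/2$ with positive probability. This sum is independent of $(B_1,\dots,B_m)$, whose law has full support among continuous paths starting at $0$. □

Taking $V=0$, we see that $[0,n]$ is quiet with positive probability. Let $\Omega_0$ be the set where the series for $G$ converges as in Section 1 and every half-line contains quiet intervals of every integer length. This set is shift-invariant. It is measurable, since it suffices to consider intervals with rational endpoints. Disjoint intervals carry independent forces, so $P(\Omega_0)=1$.

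Fix $\omega\in\Omega_0$, and let $\mathcal C$ be the Banach space $C(\mathbb S^1)/\mathbb R$ with norm $\|\cdot\|_*$.

THEOREM 3.1. *There is exactly one family $(h_t)_{t\in\mathbb R}$ in $\mathcal C$ with $T_{s,t}h_s=h_t$ for all $s<t$. If $[s,t]$ contains a quiet interval of length $n$, then*

$$(3.1)\qquad \|T_{s,t}\varphi-h_t\|_*\le2\varepsilon_n\quad\text{for all }\varphi .$$

*Proof.* Let $[t_1,t_2]\subset[s,t]$ be quiet, of length $n$. Lemma 2.1 gives $\|T_{s,t_2}\varphi\|_*\le\varepsilon_n$. By (2.1), $\|T_{s,t}\varphi-T_{t_2,t}0\|_*\le\varepsilon_n$. So the set $T_{s,t}\mathcal C$ has diameter at most $2\varepsilon_n$.

As $s\to-\infty$ these sets decrease and their diameters tend to zero. Their closures therefore have exactly one common point $h_t$, and (3.1) holds. By continuity, $T_{t,t'}h_t$ lies in the closure of every $T_{s,t'}\mathcal C$, so it equals $h_{t'}$. Uniqueness follows from (3.1). □

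LEMMA 3.2. *If $\xi$ is a one-sided minimizer on $(-\infty,t]$ and $\tau<t$, then $\xi$ is an $h_\tau$-minimizer on $[\tau,t]$.*

*Proof.* For $s<\tau-1$, the curve is a $\psi_s$-minimizer on $[\tau,t]$, where
$$\psi_s=A_{s,\tau}(\xi(s),\cdot)=T_{s+1,\tau}A_{s,s+1}(\xi(s),\cdot).$$
By (3.1), $\psi_s\to h_\tau$ in $\mathcal C$ as $s\to-\infty$. The minimizing property ignores constants and passes to uniform limits. □

*Proof of Theorem* 1.1. (a) Put $u^\omega(\cdot,t)=c+h_t'$. Since $h_t=T_{t-1,t}h_{t-1}$, this function is in $D_c$. By (1.5) and Theorem 3.1, $u^\omega$ is the only entropy solution of mean $c$ on the whole time axis. Uniqueness implies the shift relation.

The value $T_{s,t}\varphi(x)$ is an infimum over a countable dense family of curves. It is therefore jointly measurable in $\varphi$ and the increments of $G$ on $[s,t]$. Hence $h_t=\lim_nT_{-n,t}0$ is $\mathcal F^t$-measurable, and so is $u^\omega(\cdot,t)$.

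(b) Let $K$ be the constant of Lemma 2.2 for $[t-1,t]$. For $s\le t-1$ and $\psi=T_{s,t}\varphi$, concavity gives, for $0<a\le1$,
$$\frac{\psi(x+a)-\psi(x)}{a}-Ka\le\psi'(x)\le\frac{\psi(x)-\psi(x-a)}{a}+Ka .$$
Let $s\to-\infty$, using (3.1), and then let $a\to0$. This gives $\psi'(x)\to h_t'(x)$, uniformly in $\varphi$, wherever $h_t$ is differentiable. Convergence in $L^1$ follows because $|\psi'|\le K$.

(c) Choose an $h_{t-1}$-minimizer on $[t-1,t]$ ending at $x$. Then choose an $h_{t-2}$-minimizer on $[t-2,t-1]$ ending where the first one starts, and so on. The concatenation is an $h_{t-n}$-minimizer on each $[t-n,t]$, hence a one-sided minimizer.

Now let $u^\omega(\cdot,t)$ be continuous at $x$. By Lemma 3.2 and (2.7), every one-sided minimizer ending at $(x,t)$ has $\dot\xi(t)=u^\omega(x,t)$. By (2.3), there is only one. □

## 4. Existence and uniqueness of the invariant measure

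For $u\in D_c$, let $\varphi_u$ be a primitive of $u-c$, and put
$$\rho(u,\tilde u)=\min(1,\|\varphi_u-\varphi_{\tilde u}\|_*).$$
This is a separable metric with the same Borel sets as the Skorohod topology. Indeed, Skorohod convergence implies $L^1$ convergence and hence $\rho$-convergence. Conversely, the Skorohod $\sigma$-algebra is generated by evaluations [B, Theorem 12.5], and $u(x)=c+\lim_n n(\varphi_u(x+1/n)-\varphi_u(x))$. In particular, $S^t_\omega u$ is jointly measurable in $(\omega,u)$.

*Proof of Theorem* 1.2. We have $S^t_\omega\Phi(\omega)=\Phi(\theta^t\omega)$, so $\mu$ is invariant. Since $\Phi$ is independent of the force on $[0,t]$, the same identity shows that $\kappa$ is invariant for the Markov process.

The half-line $[0,\infty)$ contains quiet intervals of every length. So (3.1) gives, for $\omega\in\Omega_0$,

$$(4.1)\qquad \sup_{u\in D_c}\rho\big(S^t_\omega u,\Phi(\theta^t\omega)\big)\to0\quad\text{as }t\to\infty .$$

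If $\mu'$ is invariant and projects to $P$, then
$$\int\rho(u,\Phi(\omega))\,d\mu'=\int\rho\big(S^t_\omega u,\Phi(\theta^t\omega)\big)\,d\mu'\to0 .$$
Thus $u=\Phi(\omega)$ almost everywhere for $\mu'$, and $\mu'=\mu$.

Finally, let $\kappa'$ be invariant for the Markov process. Under $P\times\kappa'$, the variables $S^t_\omega u$ and $\Phi(\theta^t\omega)$ have laws $\kappa'$ and $\kappa$. By (4.1), these laws give the same integral to every bounded $\rho$-Lipschitz function, so they coincide. □

This completes the proof of the main theorem. Sections 5 and 6 are needed only for Theorem 1.3.

## 5. The two-sided minimizer

*Nondegeneracy condition.*

(N) There are finite linear combinations $V_1,\dots,V_m$ of the $F_k$ and closed arcs $I_1,\dots,I_m$ such that $V_j>\min_{\mathbb S^1}V_j$ on $I_j$, and any two points of $\mathbb S^1$ lie in a common $I_j$.

Condition (A1) of [EKMS] asks for such a family of arcs, on each of which some $F_k$ has a local maximum as its only critical point and is strictly monotone on either side of it. Arcs reduced to a point can be discarded. The others contain no minimum point of that $F_k$, so (N) holds.

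The separation property of [BK] provides three potentials with unique minima at distinct points. It also implies (N): take for $I_j$ the complements of small disjoint open arcs around these points.

LEMMA 5.1. *Let $\xi,\eta$ be one-sided minimizers on $(-\infty,t]$, and let $s<t$. Then $h_s$ is differentiable at $\xi(s)$, and $\dot\xi(s)=u^\omega(\xi(s),s)$. If $t\ge s+1$, then*
$$|\dot\xi(s)-\dot\eta(s)|\le6K_s\operatorname{dist}(\xi(s),\eta(s)),$$
*where $K_s$ is the larger of the constants of Lemma 2.2 for $[s-1,s]$ and $[s,s+1]$.*

*Proof.* This is the usual proof of Mather's graph property; see [Fa], [IKZ]. Let $y=\xi(s)$ and $t'=\min(t,s+1)$. By Lemma 3.2, $y$ minimizes $h_s+A_{s,t'}(\cdot,\xi(t'))$. So (2.5) bounds $h_s$ from below near $y$, while (2.6) on $[s-1,s]$ bounds it from above:
$$|h_s(y+a)-h_s(y)-(\dot\xi(s)-c)a|\le Ka^2,\qquad|a|\le1 .$$
This gives the first assertion. If $t\ge s+1$ we can take $K=K_s$. Write $\eta(s)=y+\delta$ with $|\delta|\le\frac12$, and evaluate $h_s(y+2\delta)-h_s(y+\delta)$ by the expansions at $y$ and at $y+\delta$. The errors are at most $5K_s\delta^2$ and $K_s\delta^2$. □

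In particular, one-sided minimizers that meet before their final time coincide.

For $x\in\mathbb R$, consider the lifted characteristic with position $x$ and velocity $u^\omega(x,t)$ at time $t$. It is a one-sided minimizer. At points of continuity this is Theorem 1.1(c). At other points it follows by a limit from the right, since $C^1$ limits of minimizers are minimizers.

Let $\beta_{s,t}(x)$ be its position at time $s<t$. The map $\beta_{s,t}$ is $\mathcal F^t$-measurable and right-continuous, and it commutes with integer translations. By Lemma 5.1 it is increasing, and $\beta_{s,t'}=\beta_{s,t}\circ\beta_{t,t'}$. Define the forward map $X_{s,t}(y)=\min\{x:\beta_{s,t}(x)\ge y\}$. Then

$$(5.1)\qquad X_{s,t}(y)\le x\iff y\le\beta_{s,t}(x),$$

and hence $X_{s,t'}=X_{t,t'}\circ X_{s,t}$. We say that $y$ and $y'$ have *merged* at time $t$ if $X_{s,t}(y)=X_{s,t}(y')$ modulo $1$. Merged points stay merged.

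LEMMA 5.2 (collisions). *There is $p_0>0$ such that, for all $y,y'$ and $t\ge s$, the conditional probability given $\mathcal F^t$ that $y$ and $y'$ have merged at time $t+2$ is at least $p_0$.*

*Proof.* Put $M=2\varepsilon_1+1$. Choose $R$ such that $R(V_j-\min V_j)>2M$ on $I_j$ for every $j$. Let $E_0$ be the event that $[t,t+1]$ is quiet. Let $E_j$ be the event that $[t+1,t+2]$ is quiet and
$$\|G(\cdot,t+2)-G(\cdot,t+1)-RV_j\|_\infty<1 .$$
These events have positive probabilities that do not depend on $t$. For $E_j$, apply Lemma 3.1 with $V=RV_j$ and $b(\tau)=\min(\tau/\sigma,1)$. For this path $J\le R^2\|V_j'\|_\infty^2\sigma$, which is less than $1$ when $\sigma$ is small.

On $E_0\cap E_j$, apply Lemma 2.1 to both intervals. It shows that, for every $x$, the function
$$z\mapsto h_{t+1}(z)+A_{t+1,t+2}(z,x)$$
differs from a constant plus $RV_j(z)$ by at most $M$. So it has no minimum point in $I_j$. By Lemma 3.2, the range of $\beta_{t+1,t+2}$ avoids $I_j$. By (5.1), $X_{t+1,t+2}$ maps $I_j$ to a single point of the circle.

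Let $j$ be the first index for which $I_j$ contains $X_{s,t+1}(y)$ and $X_{s,t+1}(y')$. This index is $\mathcal F^{t+1}$-measurable, and each of $E_1,\dots,E_m$ is independent of $\mathcal F^{t+1}$. So we may take $p_0=P(E_0)\min_jP(E_j)$. □

Let $q(s,t)$ be the area of the set of pairs $(y,y')\in[0,1)^2$, started at time $s$, that have not merged at time $t$. Lemma 5.2 and Fubini's theorem give
$$\mathbb E\,q(s,t)\le(1-p_0)^{\lfloor(t-s)/2\rfloor}.$$
By the Borel–Cantelli lemma, $q(-n,-1)$ and $q(0,n)$ almost surely tend to zero at a nonrandom exponential rate.

LEMMA 5.3. *If $\xi,\eta$ are one-sided minimizers on $(-\infty,t+1]$ and $s<t$, then $\operatorname{dist}(\xi(s),\eta(s))\le q(s,t)$.*

*Proof.* Choose lifts $x\le x'<x+1$ of $\xi(t)$ and $\eta(t)$, and write $\beta=\beta_{s,t}$. By Lemma 5.1, $\beta(x)$ and $\beta(x')$ are lifts of $\xi(s)$ and $\eta(s)$. Let $\delta=\beta(x')-\beta(x)$. By (5.1), $X_{s,t}$ maps $(\beta(x),\beta(x')]$ into $(x,x']$, and $(\beta(x'),\beta(x)+1]$ into $(x',x+1]$. Hence $q(s,t)\ge2\delta(1-\delta)\ge\min(\delta,1-\delta)$. □

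THEOREM 5.1. *With probability 1 there is a unique two-sided minimizer $\gamma$, and it is measurable in $\omega$. There are a nonrandom $\lambda_1>0$ and a random $n_0$ such that every one-sided minimizer $\xi$ on $(-\infty,0]$ satisfies*

$$(5.2)\qquad \operatorname{dist}\big((\xi,\dot\xi)(-n),(\gamma,\dot\gamma)(-n)\big)\le e^{-\lambda_1n},\qquad n\ge n_0 .$$

*Proof.* The points $(\xi(0),\dot\xi(0))$ of one-sided minimizers on $(-\infty,n]$ form a decreasing sequence of nonempty compact sets. A common point gives a two-sided minimizer.

Since $q(0,n)\to0$, Lemma 5.3 shows that $\gamma(0)=\lim_n\beta_{0,n}(0)$ modulo $1$ for every two-sided minimizer. By Lemma 5.1, $\dot\gamma(0)=u^\omega(\gamma(0),0)$. This proves uniqueness and measurability.

The variables $K_{-n}$ are identically distributed and integrable, so $K_{-n}\le n$ for all large $n$. By Lemmas 5.1 and 5.3, the distance in (5.2) is then at most $(1+6n)q(-n,-1)$. □

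## 6. Hyperbolicity and the unstable manifold

We use the following special case of [R, Theorem 5.1].

RUELLE'S THEOREM. *Let $\vartheta$ be an ergodic measure-preserving map of $(\Omega,P)$. Let $\Psi_\omega$ be $C^2$ maps from the closed unit ball of $\mathbb R^2$ to $\mathbb R^2$, measurable in $\omega$, with $\Psi_\omega(0)=0$ and $\mathbb E\log^+\|\Psi_\omega\|_{C^2}<\infty$. Write $\Psi^k_\omega=\Psi_{\vartheta^{k-1}\omega}\circ\dots\circ\Psi_\omega$. Let $\lambda>0$, and suppose that the Lyapunov exponents of $D\Psi^k_\omega(0)$ are finite and different from $-\lambda$. Then there are measurable functions $\alpha'>\alpha>0$ such that, almost surely,*
$$W(\omega)=\{z:\ |z|\le\alpha(\omega),\ |\Psi^k_\omega z|\le\alpha'(\omega)e^{-\lambda k}\text{ for all }k\ge0\}$$
*is a $C^1$ submanifold of the ball of radius $\alpha(\omega)$. Its dimension is the number of exponents less than $-\lambda$.*

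*Proof of Theorem* 1.3. Take $\vartheta=\theta^{-1}$. Consider the lifted characteristic whose position and velocity at time $0$ are $(\gamma,\dot\gamma)(0)+z$. Let $\Psi_\omega(z)$ be its displacement from $(\gamma,\dot\gamma)$ at time $-1$.

Let $N=\max_{-1\le\tau\le0}\|G(\cdot,\tau)\|_{C^4}$. By (1.2) and Jensen's inequality, $N$ has all exponential moments. Lemma 2.2 gives $|\dot\gamma(0)|\le C(1+N)^2$. So, by (2.3), $|p|\le Ce^{2N}$ on $[-1,0]$ whenever $|z|\le1$. Along these trajectories, the first two derivatives of the vector field (2.3) are bounded by $Ce^{3N}$. Gronwall's inequality gives $\log^+\|\Psi_\omega\|_{C^2}\le Ce^{3N}$, which is integrable.

The field (2.3) is divergence free, and the change from $p$ to $\dot\xi$ preserves area. So the exponents are $\pm\Lambda$ for some $\Lambda\in[0,\infty)$. Choose $\lambda\in(0,\lambda_1)$ different from $\Lambda$, and apply Ruelle's theorem.

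Let $\xi$ be a one-sided minimizer on $(-\infty,0]$, and let $z_n$ be its shortest displacement from $(\gamma,\dot\gamma)$ at time $-n$. The vectors $\Psi_{\vartheta^n\omega}(z_n)$ and $z_{n+1}$ differ by an integer translation in $x$. Integrability gives $\|\Psi_{\vartheta^n\omega}\|_{C^2}\le e^{o(n)}$. So by (5.2) both vectors are small, and therefore equal, for all $n\ge n_1(\omega)\ge n_0$.

By Poincaré recurrence, $\alpha(\vartheta^n\omega)$ does not tend to zero. We can thus fix $n\ge n_1$ with $e^{-\lambda_1n}\le\alpha(\vartheta^n\omega)$. Then (5.2) shows that $z_n\in W(\vartheta^n\omega)$, with the same $n$ for all $\xi$.

There are uncountably many $\xi$, and they give distinct points $z_n$. So $W(\vartheta^n\omega)$ cannot have dimension zero. Hence $\Lambda>\lambda>0$, which means that $\gamma$ is hyperbolic. The set $W(\vartheta^n\omega)$ is then a curve, the local unstable manifold of $\gamma$ at time $-n$.

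Every point of the graph of $\Phi(\omega)$ is the final position and velocity of some $\xi$. So the graph lies in the image of this curve under the characteristic flow from time $-n$ to time $0$, which is part of the unstable manifold. □

## Appendix A. The variational formula for entropy solutions

By an *entropy solution* we mean a weak solution of $(u-g)_t+(u^2/2)_x=0$ with the following properties. It is bounded on bounded time intervals. At each time after the initial one it has one-sided limits in $x$, and $u(x+,t)\le u(x-,t)$. Solutions that agree almost everywhere are identified.

LEMMA A.1. *For Lipschitz $\varphi$, formula (1.5) gives the only entropy solution with datum $c+\varphi'$ at time $s$.*

*Proof.* Assume $G(\cdot,s)=0$, and work on a bounded time interval. A bounded function $u$ is a weak solution with this datum exactly when there is a Lipschitz function $w$ such that

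$$(\mathrm A.1)\qquad w(x,s)=cx+\varphi(x),\qquad w_x=u-g,\qquad w_t=-u^2/2\quad\text{a.e.}$$

*Existence.* Put $w=cx-\frac12c^2(t-s)+T_{s,t}\varphi-G$. In terms of lifted curves,
$$w(x,t)=\min_{\xi(t)=x}\Big\{w(\xi(s),s)+\int_s^t\big(\tfrac12\dot\xi^2-g\dot\xi\big)d\tau\Big\}.$$
By (2.5), a $\varphi$-minimizer has $|\dot\xi(s)-c|\le\operatorname{Lip}\varphi$. So by (2.3) its velocity is uniformly bounded. Hence $u$ is bounded and $w$ is Lipschitz in $x$.

For $t'>t$, a curve resting at $x$ gives $w(x,t')\le w(x,t)$. Following a minimizer backward gives $w(x,t')\ge w(x,t)-C(t'-t)$. So $w$ is Lipschitz.

At a point where $w$ is differentiable, differentiation along a minimizer gives $w_t+w_x\dot\xi=\frac12\dot\xi^2-g\dot\xi$. There $\dot\xi=u=w_x+g$, and (A.1) follows. The entropy condition is contained in (2.7).

*Uniqueness.* Let $u,\tilde u$ be two entropy solutions, with potentials $w,\tilde w$. A superscript $\epsilon$ denotes mollification in $x$. The function $\tilde u^\epsilon=\tilde w^\epsilon_x+g^\epsilon$ is continuous, and $\tilde w^\epsilon_t\le-(\tilde u^\epsilon)^2/2$ by Jensen's inequality. Put $m(t)=\min_x(w-\tilde w^\epsilon)(x,t)$, a Lipschitz function.

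Almost every $t$ has the following three properties:

- $m'(t)$ exists;
- $w_x(\cdot,t)=(u-g)(\cdot,t)$ almost everywhere;
- $t$ is a Lebesgue point of $\tau\mapsto\operatorname{ess\,sup}_Iu(\cdot,\tau)^2$ for every open interval $I$ with rational endpoints.

Fix such a $t$ and a minimum point $x$. Then $u(x-,t)\le(\tilde u^\epsilon+g-g^\epsilon)(x,t)\le u(x+,t)$. By the entropy condition, these three numbers are equal. For $I\ni x$ and $\delta>0$,
$$m(t)-m(t-\delta)\ge\frac12\int_{t-\delta}^t\Big\{\tilde u^\epsilon(x,\tau)^2-\operatorname{ess\,sup}_Iu(\cdot,\tau)^2\Big\}d\tau .$$
Divide by $\delta$, let $\delta\to0$, and shrink $I$ to $x$. We obtain $m'(t)\ge-C\|g-g^\epsilon\|_\infty\ge-C\epsilon$. Since also $m(s)\ge-C\epsilon$, letting $\epsilon\to0$ gives $w\ge\tilde w$. By symmetry, $w=\tilde w$. □
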